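\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,stmaryrd}
\usepackage[all]{xy}
\usepackage{hyperref}

\DeclareMathOperator{\Spa}{Spa}
\DeclareMathOperator{\Spd}{Spd}
\DeclareMathOperator{\Spf}{Spf}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\HT}{HT}
\newcommand{\FEt}{\text{\rm F\'Et}}
\newcommand{\perf}{\mathrm{perf}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\abs}[1]{\lvert #1\rvert}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\tube}[1]{\mathopen{]}#1\mathclose{[}}

\numberwithin{equation}{subsection}
\newtheorem{Theorem}{Theorem}
\numberwithin{Theorem}{subsection}
\newtheorem{lemma}[Theorem]{Lemma}
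\newtheorem{prop}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[Theorem]{Definition}

\title{$\Gal(\overline{\Q}_p/\Q_p)$ as the fundamental group of a smooth proper perfectoid space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction}
Fix a prime $p$ and a complete algebraically closed extension $C$ of $\Q_p$. Following a suggestion of Scholze, Weinstein \cite{Wei} realized $\Gal(\overline{\Q}_p/\Q_p)$ as the \'etale fundamental group of an object $Z$ over $C$. This object exists only as a quotient sheaf. The aim of this article is to replace it by a {\em genuine adic space} over $C$, which is moreover smooth and proper.

Recall that $Z=\tilde{D}^*/\Q_p^\times$, where $\tilde{D}$ is the inverse limit of the open unit disc around $1$ along the $p$th power map, and $\tilde{D}^*$ is the complement of the identity. Call a perfectoid space over $C$ {\em smooth of dimension $d$} if it is locally \'etale over the perfectoid ball $\Spa C\langle T_1^{1/p^\infty},\dots,T_d^{1/p^\infty}\rangle$. Throughout, $\pi_1$ is the profinite group which classifies finite \'etale covers.

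\begin{Theorem}\label{IntroPerfectoid}
There is a connected smooth proper perfectoid space $W$ of dimension $4$ over $C$, with a morphism $W\to Z$ which induces an equivalence between the categories of finite \'etale covers. In particular
\[ \pi_1(W)\cong\Gal(\overline{\Q}_p/\Q_p). \]
\end{Theorem}

One would most like to have a smooth proper {\em rigid} space in place of $W$. This is impossible, although it becomes possible if properness is given up.

\begin{Theorem}\label{IntroRigid}
\leavevmode
\begin{enumerate}
\item There is a connected open adic subspace $U\subset\PP^5_C$ with $\pi_1(U)\cong\Gal(\overline{\Q}_p/\Q_p)$.
\item There is no connected smooth proper rigid space $X$ over $C$ with $\pi_1(X)\cong\Gal(\overline{\Q}_p/\Q_p)$.
\end{enumerate}
\end{Theorem}

Thus a smooth space over $C$ with this fundamental group can be proper, and it can be locally of finite type, but it cannot be both. We prove both theorems for every finite extension $E/\Q_p$, with dimensions which do not depend on $E$ (Thms.~\ref{MainTheorem}, \ref{OpenTheorem} and \ref{NoRigid}). We do not determine the least possible dimensions, and we leave open whether $\Gal(\overline{E}/E)$ is the fundamental group of a quasi-compact rigid space which is singular or not proper.

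Since \cite{Wei} appeared, $Z$ has been identified with the diamond of degree one divisors on the Fargues--Fontaine curve \cite{Far}, and has been shown to be proper and cohomologically smooth \cite{FS}. Weinstein's theorem has been extended to products of Galois groups and to a general form of Drinfeld's lemma; see \cite{SW}, Lecture 16, as well as \cite{Ked} and \cite{CKZ}. In these results too, the objects over $C$ which realize Galois groups of $p$-adic fields are diamonds. Hansen (in the appendix to \cite{JL}) and, more generally, Yi \cite{Yi} have shown that projectivized Banach--Colmez spaces of positive slope less than $1$ are perfectoid. But $Z$ is the case of slope $1$, and it is not perfectoid (\cite{Yi}, \S5). In another direction, Kucharczyk and Scholze \cite{KS} realize the absolute Galois group of a field of characteristic $0$ containing all roots of unity as the fundamental group of a complex scheme of infinite type.

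Here is an outline of the proof of Thm.~\ref{IntroPerfectoid}. The diamond $Z$ has a $\Z_p$-cover $Z_\infty$ which is a smooth perfectoid curve. We work over $C^\flat$, and we look for a smooth proper rigid space $M$ whose perfection $M^{\perf}$ has a free action of $\Z_p$. The Borel construction $W$ then has two projections:
\[
\xymatrix{
& W=(Z_\infty\times M^{\perf})/\Z_p \ar[dl] \ar[dr] & \\
Z & & M^{\perf}/\Z_p.
}
\]
If $M$ is geometrically simply connected, the left arrow shows that $W$ and $Z$ have the same finite \'etale covers. If $M^{\perf}/\Z_p$ is a smooth perfectoid space, the right arrow shows that $W$ is one as well (Prop.~\ref{Twist}).

The difficulty is to satisfy both conditions at once. A supersingular elliptic curve $A$ satisfies the second, because $A^{\perf}$ is a $\Z_p$-cover of the perfection of an ordinary deformation of $A$. This is an instance of Heuer's pro-\'etale uniformization \cite{Heu}. To satisfy the first, we take for $M$ an analytic $A$-torsor over an elliptic surface, twisted in such a way that $\pi_1(A)$ dies in the total space. It is a nonarchimedean relative of the simply connected complex torus bundles of Calabi--Eckmann \cite{CE} and Goldstein--Prokushkin \cite{GP}.

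Thm.~\ref{IntroRigid} is proved in \S\ref{Rigid}. The space $U$ is a tube around an infinite union of planes; the idea of encoding a simplicial complex in a union of linear spaces appears in \cite{Sim} and \cite{KK}. The obstruction in part (2) is that $\Gal(\overline{\Q}_p/\Q_p)$ has more homomorphisms to $\Z_p$ than to $\Z_\ell$. When $X$ has a strictly semistable model over a discrete valuation ring, this is already incompatible with the description of its Picard variety by Hartl and L\"utkebohmert \cite{HL}. We avoid that hypothesis by showing that $\Z_p$-covers with vanishing Hodge--Tate form come from the special fiber of a formal model.

\section{The diamond $Z_E$}

\subsection{Generalities on finite \'etale covers}
From now on $E$ is a finite extension of $\Q_p$ inside $C$, with residue field $\FF_q$. We put $F=C^\flat$, and write $\mm_F$ for the maximal ideal of $\OO_F$. Perfectoid spaces over $C$ are identified with perfectoid spaces over $F$ by tilting. Until \S\ref{Rigid}, products without a subscript are taken over $F$.

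We use the language of diamonds \cite{ECD}. Quotients are quotients of v-sheaves, and a topological group acts through the sheaf of continuous maps into it. A {\em rigid space} is an adic space locally of finite type over a nonarchimedean field. It has the same finite \'etale covers as its diamond (\cite{ECD}, Lemma 15.6). The diamond of a rigid space $X$ over $F$ is represented by its completed perfection $X^{\perf}$.

\begin{defn} A perfectoid space over $F$ is {\em smooth of dimension $d$} if it is covered by open subspaces which are \'etale over $\Spa F\langle T_1^{1/p^\infty},\dots,T_d^{1/p^\infty}\rangle$. It is {\em proper} if its structure morphism is quasi-compact, separated and universally closed (\cite{ECD}, \S18).
\end{defn}

The perfection of a smooth rigid space is smooth, and so is a product of two smooth perfectoid spaces.

We write $\FEt(X)$ for the category of finite \'etale covers of $X$. Such a cover is {\em split} if it is a disjoint union of copies of $X$. We call $X$ {\em simply connected} if it is nonempty and connected and all of its finite \'etale covers are split. A {\em geometric point} is a morphism from $\Spa(L,\OO_L)$, with $L$ complete and algebraically closed. The following form of the homotopy sequence will be used several times.

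\begin{lemma}\label{Descent}
Let $f\colon X\to S$ be a quasi-compact and quasi-separated morphism of locally spatial diamonds, whose geometric fibers are nonempty and connected. Then $f^*\colon\FEt(S)\to\FEt(X)$ is fully faithful. Its essential image consists of the covers which split on every geometric fiber.
\end{lemma}

\begin{proof}
Suppose first that $S$ is a strictly totally disconnected perfectoid space, so that $X$ is spatial. A connected component $S_0=\Spa(L,L^+)$ of $S$ is the limit of its open and closed neighborhoods $S'$, and $L$ is algebraically closed. Let $X_L$ be the fiber over $\Spa(L,\OO_L)$. Consider the functors
\[ \varinjlim_{S'}\FEt(X_{S'})\to\FEt(X_{S_0})\to\FEt(X_L). \]
The first is an equivalence by \cite{ECD}, Prop. 11.23. So is the second. Indeed, finite \'etale covers satisfy v-descent (\cite{ECD}, Prop. 9.7), so we may replace $X_{S_0}$ by an affinoid perfectoid $\Spa(R,R^+)$ over $S_0$. The base change to $\Spa(L,\OO_L)$ then alters only $R^+$, while the category of covers depends only on $R$.

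Every finite \'etale cover of $S$ is locally split, and $X_L$ is nonempty and connected. The equivalences above therefore show that $f^*$ is fully faithful. They also show that a cover of $X$ which splits on all geometric fibers splits over the members of a finite open partition of $S$, so that it comes from $S$.

In general, the hypotheses are stable under base change, and strictly totally disconnected spaces form a basis for the v-topology. By v-descent we obtain first the full faithfulness for all $S$, and then the description of the essential image.
\end{proof}

\subsection{The curve $Z_\infty$}
Let $\tilde{H}_C$ be the generic fiber over $C$ of the universal cover of a Lubin--Tate formal $\OO_E$-module. Weinstein's diamond is $Z_E=(\tilde{H}_C\setminus\{0\})/E^\times$. We need the following facts about it.

\begin{Theorem}\label{Known}
\leavevmode
\begin{enumerate}
\item {\rm(\cite{Wei}; see also \cite{SW}, Lecture 16.)} $\FEt(Z_E)$ is equivalent to $\FEt(\Spec E)$.
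\item {\rm(\cite{Far}, \S2.3.)} $Z_E\cong(\Spd F\times_{\Spd\FF_q}\Spd E)/\phi_E^{\Z}$, where $\phi_E$ is the $q$th power Frobenius of the second factor.
\item {\rm(\cite{FS}, Prop. II.1.21.)} $Z_E$ is a spatial diamond, proper over $\Spd F$.
\end{enumerate}
\end{Theorem}

Choose a totally ramified $\Z_p$-extension of $E$, for instance inside the Lubin--Tate extension. Let $K$ be its completion, let $\Gamma\cong\Z_p$ be its Galois group, and let $\gamma\in\Gamma$ be a topological generator. By the theory of the field of norms \cite{Win}, $K$ is perfectoid, $K^\flat\cong\FF_q(\!(t^{1/p^\infty})\!)$, and $\Gamma$ acts by $\FF_q$-linear automorphisms which preserve $\FF_q\llbracket t\rrbracket$. Since $\Gamma$ has no nontrivial character with values in $\FF_q^\times$, we have
\begin{equation}\label{gammat}
\gamma(t)\in t+t^2\FF_q\llbracket t\rrbracket.
\end{equation}

The product $\Spd F\times_{\Spd\FF_q}\Spd K$ is the perfection of the punctured open disc $0<\abs{t}<1$ over $F$. The Frobenius of the second factor acts on it by the $F$-linear automorphism $t\mapsto t^q$.

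\begin{defn} Let $Z_\infty$ be the quotient of this perfected punctured disc by $t\mapsto t^q$.
\end{defn}

By Thm.~\ref{Known}(2), $Z_\infty\to Z_E$ is a $\Gamma$-torsor. For $r,r'\in\abs{F^\times}$ with $r^q<r'<r<1$, the perfected annulus
\[ N_{r',r}=\{r'\leq\abs{t}\leq r\} \]
is disjoint from its Frobenius translates, so it is an open subspace of $Z_\infty$. These annuli cover $Z_\infty$, and they are $\Gamma$-stable by Eq.~\eqref{gammat}.

\subsection{Twists of $Z_\infty$}
The quotient $Z_\infty/\Gamma=Z_E$ is not a perfectoid space. The situation improves when $Z_\infty$ is twisted by a $\Gamma$-torsor over a perfectoid base, because $t$ can then be corrected to an invariant coordinate.

\begin{prop}\label{Twist}
Let $S$ be a smooth perfectoid space of dimension $d$ over $F$, and let $\tilde{S}\to S$ be a $\Gamma$-torsor. Then the quotient $(Z_\infty\times\tilde{S})/\Gamma$ by the diagonal action is a smooth perfectoid space of dimension $d+1$.
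\end{prop}

\begin{proof}
It suffices to prove that if $S$ is affinoid perfectoid and $N=N_{r',r}$, then
\begin{equation}\label{Untwist}
(N\times\tilde{S})/\Gamma\cong N\times S.
\end{equation}
The space $\tilde{S}$ is an inverse limit of finite \'etale covers of $S$, so it is affinoid perfectoid, say $\tilde{S}=\Spa(R,R^+)$. The \v{C}ech complex of $\OO^+$ for $\tilde{S}\to S$ is the complex of continuous cochains of $\Gamma$ with values in $R^+$. It is almost exact in positive degrees (\cite{ECD}, Prop. 8.8). Hence
\[ H^1(\Gamma,R^+)=R^+/(\gamma-1)R^+ \]
is killed by $\mm_F$. Let $\norm{\cdot}$ be the spectral norm on $R$. Since $\abs{F^\times}$ is dense in the positive reals, we obtain the following by rescaling: for every $\lambda>1$ and $c\in R$, there is $a\in R$ with
\begin{equation}\label{Solve}
(\gamma-1)a=c,\qquad\norm{a}\leq\lambda\norm{c}.
\end{equation}

Let $\gamma$ act on $R\llbracket t\rrbracket$ by $\sum a_nt^n\mapsto\sum\gamma(a_n)\gamma(t)^n$. For a power series $u$, let $\norm{u}$ be the supremum of the norms of its coefficients. Then $\norm{\gamma(u)}\leq\norm{u}$, because $\gamma(t)$ has coefficients in $\FF_q$. Choose real numbers $\lambda_n>1$ whose product $\lambda$ is less than $1/r$.

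We construct polynomials $u_n$ with $\gamma(u_n)\equiv u_n\pmod{t^{n+1}}$. By Eq.~\eqref{gammat} we can start with $u_1=t$. Given $u_n$, let $c$ be the coefficient of $t^{n+1}$ in $\gamma(u_n)-u_n$, so that $\norm{c}\leq\norm{u_n}$. Solve Eq.~\eqref{Solve} with the constant $\lambda_n$, and put $u_{n+1}=u_n-at^{n+1}$. By Eq.~\eqref{gammat} again, $\gamma(u_{n+1})\equiv u_{n+1}\pmod{t^{n+2}}$. Also $\norm{u_{n+1}}\leq\lambda_n\norm{u_n}$. In the $t$-adic limit we get a series
\[ u=t+\sum_{n\geq2}a_nt^n,\qquad\norm{a_n}\leq\lambda,\qquad\gamma(u)=u. \]

Choose $b\in F$ with $\abs{b}=r$. Then
\[ u/b=t/b+\sum_{n\geq 2}a_nb^{n-1}(t/b)^n,\qquad\norm{a_nb^{n-1}}\leq\lambda r^{n-1}\leq\lambda r<1. \]
Thus $t\mapsto u$ defines an $R^+$-linear endomorphism of $R^+\langle t/b\rangle$ which is the identity modulo a pseudo-uniformizer of $F$. It is therefore an automorphism. We have $\abs{u}=\abs{t}$ at every point of the disc of radius $r$, so on passing to perfections we get an automorphism of $N\times\tilde{S}$ over $\tilde{S}$. The function $u$ is invariant under $\gamma$, and so under $\Gamma$ by continuity. Our automorphism therefore carries the diagonal action of $\Gamma$ to the action on $\tilde{S}$ alone. This proves Eq.~\eqref{Untwist}.
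\end{proof}

\section{The threefold $M$}

\subsection{A free action of $\Z_p$ on a supersingular elliptic curve}
Choose a Weierstrass equation for a supersingular elliptic curve over $\overline{\FF}_p\subset\OO_F$. It defines an elliptic curve $\mathcal{A}$ over $\OO_F$. By adding suitable elements of $\mm_F$ to its coefficients, we get an elliptic curve $\mathcal{A}'$ over $\OO_F$ with $j(\mathcal{A}')\neq j(\mathcal{A})$. Fix a nonzero $\varpi\in\mm_F$ such that $\mathcal{A}$ and $\mathcal{A}'$ agree modulo $\varpi$.

Let $A$ and $A'$ be the generic fibers. (We use the same letter for a projective variety and for its analytification.) The two $j$-invariants are distinct but congruent, so $j(A')\notin\overline{\FF}_p$. Hence $A'$ is ordinary.

The next proposition follows from the results of \cite{Heu}. We include the short argument, which is the usual rigidity of universal covers.

\begin{prop}\label{Elliptic}
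There is an exact sequence of v-sheaves
\[ 0\to\Z_p\to A^{\perf}\to A'^{\,\perf}\to0. \]
\end{prop}

\begin{proof}
Let $S=\Spa(R,R^+)$ be a totally disconnected perfectoid space over $F$. Every open cover of $S$ is refined by a finite partition into open and closed subsets, so
\[ A^{\perf}(S)=\varprojlim_n\mathcal{A}(R^+/\varpi^n). \]
By smoothness, $\mathcal{A}(R^+/\varpi^n)\to\mathcal{A}(R^+/\varpi)$ is surjective. Its kernel is a successive extension of $n-1$ modules over $R^+$, so it is killed by $p^{n-1}$. The map therefore becomes an isomorphism in the inverse limit along multiplication by $p$. Exchanging the two limits gives
\[ \varprojlim_pA^{\perf}(S)=\varprojlim_p\mathcal{A}(R^+/\varpi). \]
The same holds for $A'$, with the same right hand side. Since such $S$ form a basis for the v-topology, we get an isomorphism $\varprojlim_pA^{\perf}\cong\varprojlim_pA'^{\,\perf}$.

Multiplication by $p$ on $A$ is purely inseparable, so it is an automorphism of $A^{\perf}$, and $\varprojlim_pA^{\perf}=A^{\perf}$. Multiplication by $p^n$ on $A'$ is a purely inseparable isogeny followed by an \'etale isogeny with kernel $\Z/p^n$. So $\varprojlim_pA'^{\,\perf}\to A'^{\,\perf}$ is surjective with kernel $\Z_p$.
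\end{proof}

Using the generator $\gamma$, we identify this subgroup $\Z_p\subset A^{\perf}$ with $\Gamma$.

\subsection{The elliptic surface $B$}
Let $x$ be the coordinate on $\PP^1_F$. We cover $\PP^1_F$ by the discs $D_0=\{\abs{x}\leq1\}$ and $D_\infty=\{\abs{x}\geq1\}$, which meet in the circle $\TT=\{\abs{x}=1\}$. Let $\Sigma\to\PP^1_F$ be the smooth projective double cover with equation
\[ w^2-w=\varpi(x+x^{-1}). \]
For every $p$, including $p=2$, this cover is separable. It is ramified at $0$ and $\infty$, where the right hand side has simple poles. It splits over $\TT$, by Hensel's lemma.

\begin{defn} Let $B\to\PP^1_F$ be the minimal regular model of the quadratic twist of $A$ by the extension $F(\Sigma)/F(x)$. Let $B_0$ and $B_\infty$ be the preimages of $D_0$ and $D_\infty$ in $B$.
\end{defn}

Then $B$ is a smooth projective surface over $F$, and the geometric fibers of $B\to\PP^1_F$ are connected. Away from the branch points of $\Sigma$, it is the smooth family $(\Sigma\times A)/\{\pm1\}$, where $-1$ acts by the deck transformation on $\Sigma$ and by inversion on $A$. A section of $\Sigma$ over $\TT$, which we fix, gives an identification
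\[ B_0\cap B_\infty=\TT\times A. \]

At a branch point, inertia acts on the $\ell$-adic Tate module ($\ell\neq p$) of the twist through a nontrivial quadratic character. This action is not unipotent, so the reduction is additive. By the Kodaira--N\'eron classification (\cite{Sil}, Thm. IV.8.2), the reduced fiber is then a cuspidal rational curve, or two or three smooth rational curves meeting in a single point, or a tree of smooth rational curves. In every case it is simply connected, and it remains so over any algebraically closed extension of $F$.

\begin{lemma}\label{SplitOnFibers}
Let $L/F$ be complete and algebraically closed, and let $i\in\{0,\infty\}$. Every finite \'etale cover of $B_{i,L}$ splits on every geometric fiber of $B_{i,L}\to D_{i,L}$.
\end{lemma}

\begin{proof}
By symmetry we may take $i=0$. Put $R=L\langle x\rangle$, a principal ideal domain, and let $B_R=B\times_{\PP^1_F}\Spec R$, a projective $R$-scheme. By GAGA over $R$ \cite{Kop}, the cover comes from a finite \'etale cover $V$ of $B_R$.

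The fiber at $x=0$ is simply connected. By \cite{SGA1}, X.2.1, $V$ splits after base change to $L\llbracket x\rrbracket$, and hence on the geometric generic fiber of $B_R\to\Spec R$. The specialization map from the fundamental group of this fiber to that of any smooth geometric fiber is surjective (\cite{SGA1}, X.2.4). So $V$ splits on all smooth geometric fibers. The remaining fibers lie over branch points, and are simply connected.
\end{proof}

\subsection{$M$ is geometrically simply connected}

\begin{defn} Let $M$ be the rigid space over $F$ obtained by gluing $B_0\times A$ to $B_\infty\times A$ along $\TT\times A\times A$, by means of the automorphism
\[ (x,y,z)\mapsto(x,y,z+y). \]
\end{defn}

The gluing map commutes with translations in $z$, so $M\to B$ is an $A$-torsor, trivial over $B_0$ and over $B_\infty$. In particular $M$ is a smooth threefold. Since $A$ and $B$ are projective, $M^{\perf}$ is proper over $B^{\perf}$, and so over $F$.

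\begin{prop}\label{MSimplyConnected}
For every complete algebraically closed extension $L/F$, the space $M_L$ is simply connected.
\end{prop}

\begin{proof}
We extend scalars to $L$ and drop it from the notation. Let $V\to M$ be a finite \'etale cover.

Consider first the fiber of $M\to\PP^1$ over $x=1$. It is $A\times A$, and we use the coordinates $(y,z)$ of the chart $B_0\times A$. Apply Lemma~\ref{SplitOnFibers} to the restriction of $V$ to the zero section of each of the two charts. We find that $V$ splits on the curve $z=0$, and also on the curve $z+y=0$. The fundamental groups of these curves are the subgroups $\{(g,0)\}$ and $\{(g,-g)\}$ of
\[ \pi_1(A\times A)=\pi_1(A)\times\pi_1(A). \]
Together they generate the whole group. Hence $V$ splits on $A\times A$, and in particular on the curve $y=0$, which is a fiber of $M\to B$.

Now let $B_R$ be as in the proof of Lemma~\ref{SplitOnFibers}. By GAGA and the K\"unneth formula (\cite{SGA1}, X.1.7), the restriction of $V$ to $B_0\times A$ corresponds to a finite set with an action of $\pi_1(B_R)\times\pi_1(A)$. We have just seen that the second factor acts trivially. So this restriction is pulled back from $B_0$, and by Lemma~\ref{SplitOnFibers} it splits on every geometric fiber over $D_0$. The same argument applies over $D_\infty$.

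Thus $V$ splits on every geometric fiber of $M\to\PP^1$. These fibers are connected, so Lemma~\ref{Descent} shows that $\FEt(\PP^1)\to\FEt(M)$ is an equivalence. Since $\PP^1$ is simply connected, so is $M$.
\end{proof}

\section{Proof of the main theorem}
The group $A^{\perf}$ acts freely on $M^{\perf}$, and so does its subgroup $\Gamma$. We define
\[ W_E=(Z_\infty\times M^{\perf})/\Gamma. \]
The first projection induces a morphism $W_E\to Z_\infty/\Gamma=Z_E$.

\begin{Theorem}\label{MainTheorem}
The sheaf $W_E$ is represented by a connected smooth proper perfectoid space of dimension $4$ over $C$. Pullback along $W_E\to Z_E$ gives an equivalence
\[ \FEt(W_E)\cong\FEt(Z_E)\cong\FEt(\Spec E). \]
In particular $\pi_1(W_E)\cong\Gal(\overline{E}/E)$.
\end{Theorem}

\begin{proof}
By tilting, it is enough to prove the statement over $F$.

By Prop.~\ref{Elliptic}, the quotient $S=M^{\perf}/\Gamma$ is the union of the two open subsheaves
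\[ (B_i^{\perf}\times A^{\perf})/\Gamma\cong B_i^{\perf}\times A'^{\,\perf},\qquad i=0,\infty. \]
So $S$ is a smooth perfectoid space of dimension $3$, and $M^{\perf}\to S$ is a $\Gamma$-torsor. By Prop.~\ref{Twist}, $W_E$ is a smooth perfectoid space of dimension $4$.

The base change of $W_E\to Z_E$ along the v-cover $Z_\infty\to Z_E$ is the projection $Z_\infty\times M^{\perf}\to Z_\infty$, which is proper. Quasi-compactness and separatedness can be checked on a v-cover of the target, and so can universal closedness, since v-covers induce quotient maps of topological spaces (\cite{ECD}, Props. 10.11 and 12.9). Hence $W_E\to Z_E$ is proper. By Thm.~\ref{Known}(3), $W_E$ is proper over $F$.

Every geometric point $\Spa(L,\OO_L)\to Z_E$ lifts to $Z_\infty$, so the fiber of $W_E$ over it is isomorphic to $M_L^{\perf}$. This is simply connected by Prop.~\ref{MSimplyConnected}. Lemma~\ref{Descent} now shows that $\FEt(Z_E)\to\FEt(W_E)$ is an equivalence. Together with Thm.~\ref{Known}(1), this gives the connectedness of $W_E$ and the remaining assertions.
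\end{proof}

\section{Rigid spaces}\label{Rigid}
In this section we work over $C$, whose residue field we call $k$, and $\ell$ is a prime different from $p$. Let $Y$ be a closed subset of the special fiber of a formal model of a rigid space. Its {\em tube} $\tube{Y}$ is the open subspace given locally by $\bigcup_{\rho<1}\{\abs{f_1},\dots,\abs{f_m}\leq\rho\}$, where the $f_i$ lift equations for $Y$. The formation of tubes commutes with finite intersections.

\subsection{An open subspace of $\PP^5$}

\begin{lemma}\label{LinearTube}
Let $\Pi\subset\PP^5_k$ be a linear subspace of dimension $r\geq1$. Then $\tube{\Pi}\subset\PP^5_C$ is simply connected.
\end{lemma}

\begin{proof}
We may assume that $\Pi$ is given by $x_{r+1}=\dots=x_5=0$. Let $\mathcal{D}$ be the open unit polydisc of matrices $N$ with $5-r$ rows and $r+1$ columns. Consider the map
\[ e\colon\PP^r\times\mathcal{D}\to\tube{\Pi},\qquad(x,N)\mapsto(x:Nx). \]
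Over the chart where $x_i=1$ and all $\abs{x_j}\leq1$ (with $i\leq r$), we may use $Nx$ as a coordinate in place of the $i$th column of $N$. This shows that, locally on its target, $e$ is the projection from a product with an open polydisc. So $\tube{\Pi}$ is connected, and if $V$ is a connected finite \'etale cover of $\tube{\Pi}$, then $e^*V$ is connected.

By Lemma~\ref{Descent}, $e^*V=\PP^r\times V'$ for a finite \'etale cover $V'$ of $\mathcal{D}$. For $i=0,1$, let $q_i\colon\mathcal{D}\to\mathcal{D}$ be the map which keeps the $i$th column and replaces the others by zero. If $x$ is the $i$th coordinate point of $\PP^r$, then $e(x,N)=e(x,q_i(N))$. Hence $V'\cong q_i^*V'$. As $q_0q_1$ is constant, $V'\cong(q_0q_1)^*V'$ is split. Thus $e^*V$ is both connected and split, and $V$ has degree $1$.
\end{proof}

\begin{lemma}\label{Countable}
Every topologically finitely generated profinite group $G$ is the profinite completion of a countable group.
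\end{lemma}

\begin{proof}
For a finite group $Q$, let $G_Q$ be the intersection of the kernels of all continuous homomorphisms $G\to Q$. There are finitely many of these, so $G_Q$ is open.

We claim that each $g\in G_Q$ lies in a finitely generated abstract subgroup $H_{g,Q}\subset G$ such that every homomorphism $H_{g,Q}\to Q$ kills $g$. If not, the finite sets $\{h\in\Hom(H,Q):h(g)\neq1\}$ are nonempty for all finitely generated $H\ni g$, and so is their inverse limit. This gives a homomorphism $G\to Q$ which does not kill $g$. But every subgroup of finite index in $G$ is open, by the theorem of Nikolov--Segal \cite{NS}. So this homomorphism is continuous, a contradiction.

Start with a finitely generated dense subgroup of $G$, adjoin the groups $H_{g,Q}$ attached to its elements, and repeat countably many times. We obtain a countable dense subgroup $\Lambda$ which contains $H_{g,Q}$ for all $Q$ (up to isomorphism) and all $g\in\Lambda\cap G_Q$. Every homomorphism $\Lambda\to Q$ then factors through $\Lambda/(\Lambda\cap G_Q)=G/G_Q$. Hence $\hat{\Lambda}=G$.
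\end{proof}

\begin{Theorem}\label{OpenTheorem}
Every topologically finitely generated profinite group $G$ is the fundamental group of a connected open adic subspace of $\PP^5_C$. In particular this holds for $G=\Gal(\overline{E}/E)$.
\end{Theorem}

\begin{proof}
Write $G=\hat{\Lambda}$ with $\Lambda$ countable. Choose a countable connected simplicial complex $\mathcal{K}$ of dimension $2$ whose topological fundamental group is $\Lambda$. Place its vertices at distinct points of the rational normal curve in $\PP^5(k)$, so that any six of them are linearly independent. For a simplex $\sigma$, let $\Pi_\sigma$ be the span of its vertices, and let $U_\sigma=\tube{\Pi_\sigma}$. Two simplices have at most six vertices between them, so $U_\sigma\cap U_\tau=U_{\sigma\cap\tau}$, which is empty if $\sigma$ and $\tau$ are disjoint. Put $U=\bigcup_\sigma U_\sigma$.

Each $U_\sigma$ is connected, and hence so is $U$. A finite \'etale cover of $U$ splits on every $U_\sigma$: this follows from Lemma~\ref{LinearTube}, since each vertex lies on an edge. To give such a cover is therefore to give a finite set $I_\sigma$ for each simplex, together with compatible bijections $I_\sigma\to I_\tau$ for $\tau\subset\sigma$. This is the same as a finite covering space of $\mathcal{K}$. Thus $\pi_1(U)=\hat{\Lambda}$.

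Finally, $\Gal(\overline{E}/E)$ is topologically finitely generated (\cite{NSW}, Thm. 7.4.1).
\end{proof}

\subsection{The Hodge--Tate map}
Fix an isomorphism $\Z_p(1)\cong\Z_p$ over $C$. For a smooth rigid space $X$, let $H^i(X,\Z_p)$ be its pro-\'etale cohomology. If $X$ is connected, $H^1(X,\Z_p)$ is the group of continuous homomorphisms $\pi_1(X)\to\Z_p$, and likewise for $\Z_\ell$. Let $\nu$ be the projection from the pro-\'etale site to the \'etale site. By \cite{Survey}, Prop. 3.23 and Lemma 3.24, we have $R^i\nu_*\hat{\OO}_X=\Omega^i_X$. So the inclusion $\Z_p\to\hat{\OO}_X$ induces $\Z_p$-linear maps
\[ \HT\colon H^i(X,\Z_p)\to H^0(X,\Omega^i_X). \]
These are functorial in $X$ and in $C$, and they take cup products to wedge products. The Kummer class $\kappa(f)$ of a unit $f$ is sent to $df/f$.

For $0\leq r\leq n$ and $a\in C$ with $0<\abs{a}<1$, let $T_{n,r}(a)$ be the union, as $\rho\to1^-$ in $\abs{C^\times}$, of the affinoids
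\[ T(\rho)=\{\abs{x_1},\dots,\abs{x_n}\leq\rho,\ \abs{x_1\cdots x_r}\geq\abs{a}/\rho\}. \]

\begin{lemma}\label{HTInjective}
For $T=T_{n,r}(a)$, the map $\HT$ is injective on $H^1(T,\Z_p)$.
\end{lemma}

\begin{proof}
Let $c\in H^1(T,\Z_p)$ satisfy $\HT(c)=0$. Suppose first that $n=1$, so that $T$ is an open disc or annulus with coordinate $x$. Take $\rho_1<\rho_2$ close to $1$. The ring of functions on $T(\rho_2)$ is a principal ideal domain, so Kummer theory gives
\[ c|_{T(\rho_2)}=\sum_{m\geq0}p^m\kappa(f_m) \]
for certain units $f_m$. Up to a constant factor, $f_m=x^{e_m}v_m$. Here $e_m\in\Z$ (with $e_m=0$ for a disc), and $v_m-1$ has no constant term and has norm less than $1$ on $T(\rho_2)$. On $T(\rho_1)$ we then have $\norm{v_m-1}\leq\rho_1/\rho_2$ for all $m$. Hence $v=\prod_mv_m^{p^m}$ converges on $T(\rho_1)$, and its tail $\prod_{m\geq j}v_m^{p^m}$ is a $p^j$th power for each $j$. It follows that
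\[ c|_{T(\rho_1)}=e\kappa(x)+\kappa(v),\qquad e=\sum_m p^me_m\in\Z_p. \]
Thus $e\,dx/x+d\log v=0$. Taking residues gives $e=0$, and then $v$ is constant. So $c$ vanishes on every $T(\rho_1)$, and $c=0$.

For $n>1$ we use induction. Forgetting $x_n$ maps $T$ onto a space $T'$ of the same kind, of dimension $n-1$. The geometric fibers are open discs or annuli, and $c$ vanishes on them by the case $n=1$, applied over extensions of $C$. The images $T'(\rho)$ of the $T(\rho)$ are affinoids which exhaust $T'$, and the geometric fibers of $T(\rho)\to T'(\rho)$ are closed discs or annuli. Apply Lemma~\ref{Descent} to these maps and to the $\Z/p^m$-torsors defined by $c$. The torsors descend to $T'(\rho)$, compatibly in $\rho$ and $m$, so $c$ is the pullback of a class $c'\in H^1(T',\Z_p)$. Since pullback of differential forms along $T\to T'$ is injective, $\HT(c')=0$. Hence $c'=0$.
\end{proof}

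\begin{prop}\label{KernelBound}
Let $X$ be a connected smooth proper rigid space over $C$. The rank of the kernel of $\HT\colon H^1(X,\Z_p)\to H^0(X,\Omega^1_X)$ is at most the rank of $H^1(X,\Z_\ell)$.
\end{prop}

\begin{proof}
We begin by choosing formal models. By Temkin's altered local uniformization theorem \cite{TemAlt}, there is an \'etale morphism $U\to X$, surjective on $C$-points, where $U$ is the generic fiber of a quasi-compact strictly semistable formal scheme $\mathfrak{U}$. Thus $\mathfrak{U}$ is locally \'etale over $\Spf\OO_C\langle x_0,\dots,x_n\rangle/(x_0\cdots x_m-a)$ with $a\neq0$, and the tube of each of its closed points is one of the spaces of Lemma~\ref{HTInjective}.

By the flattening theorem (\cite{BL}, \S5), $U\to X$ has a flat and quasi-finite formal model $\mathfrak{U}'\to\mathfrak{X}$ in which $\mathfrak{U}'$ dominates $\mathfrak{U}$. For a reduced affinoid $C$-algebra $R$, the ring $R^\circ$ is topologically of finite type over $\OO_C$ and has reduced special fiber (\cite{BGR}, \S6.4.3). After base change to the normalization of $\mathfrak{X}$ in $X$, we may therefore assume that $\mathfrak{X}$ is covered by open subsets of the form $\Spf R^\circ$. Its special fiber $X_k$ is reduced and connected, and it is proper (\cite{TemLoc}, \S4). We will also use Bosch's theorem that for smooth $R$, the tube of every closed point of $\Spf R^\circ$ is connected (\cite{Bos}, Satz 6.1).

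Let $c\in H^1(X,\Z_p)$ satisfy $\HT(c)=0$. We claim that $c$ vanishes on the tube of each closed point $x\in X_k$. As $U(C)\to X(C)$ is surjective, there is a closed point $u$ of $\mathfrak{U}'$ above $x$. The tube $\tube{u}$ lies in the tube of a closed point of $\mathfrak{U}$, so $c$ vanishes on $\tube{u}$ by Lemma~\ref{HTInjective}. After passing to \'etale neighborhoods of $u$ and $x$, which does not change their tubes, the quasi-finite map $\mathfrak{U}'\to\mathfrak{X}$ becomes finite, with $u$ the only point above $x$. So $\tube{u}\to\tube{x}$ is a nonempty finite \'etale cover. The homomorphism $\pi_1(\tube{x})\to\Z_p$ given by $c$ thus kills an open subgroup. Since $\Z_p$ is torsion-free, it is zero, as claimed.

Next, let $V\to X$ be the $\Z/p^m$-torsor defined by $c$. Let $\Spf R^\circ\subset\mathfrak{X}$ be open, and let $R'$ be the finite \'etale $R$-algebra given by $V$. For a closed point $x$ of $\Spf R^\circ$, the connected components of $V$ over $\tube{x}$ are the tubes of the closed points of $\Spf R'^\circ$ above $x$, by Bosch's theorem. By the claim, $\Z/p^m$ permutes these simply transitively. So it acts freely on the maximal ideals of $R'^\circ$, and $R'^\circ$ is a finite \'etale Galois extension of its ring of invariants $R^\circ$ (\cite{CHR}, Thm. 1.3). These extensions glue to an \'etale $\Z/p^m$-torsor over $\mathfrak{X}$ with generic fiber $V$.

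The specialization map $\pi_1(X)\to\pi_1(\mathfrak{X})=\pi_1(X_k)$ is surjective. Indeed, a finite \'etale cover of $\mathfrak{X}$ has reduced special fiber, so idempotents on its generic fiber extend to it. We have shown that $c$ factors through this map. In summary,
\[ \ker(\HT)\subset H^1(X_k,\Z_p),\qquad H^1(X_k,\Z_\ell)\subset H^1(X,\Z_\ell). \]

It remains to compare two ranks for the proper scheme $X_k$. For every $m\geq1$ we have $H^1(X_k,\Z/m)=\Hom(\mu_m,\Pic_{X_k})$ (\cite{Ray}, Prop. 6.2.1). Let $J=(\Pic^0_{X_k})_{\mathrm{red}}$. The N\'eron--Severi group is finitely generated and $\Pic^0_{X_k}/J$ is finite, so
\[ H^1(X_k,\Z_p)=\Hom(\mu_{p^\infty},J),\qquad H^1(X_k,\Z_\ell)=\Hom(\mu_{\ell^\infty},J). \]
By Chevalley's theorem, $J$ is an extension of an abelian variety, of dimension $g$ say, by the product of a unipotent group and a torus, of dimension $s$ say. The first group then has rank at most $s+g$, and the second has rank $s+2g$.
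\end{proof}

\subsection{Smooth proper rigid spaces}
For a smooth proper rigid space $X$ over $C$, the Hodge--Tate and Hodge--de Rham spectral sequences degenerate (\cite{BMS}, Thm. 13.3). In particular $\HT(H^1(X,\Z_p))$ spans $H^0(X,\Omega^1_X)$ over $C$, and every global $1$-form on $X$ is closed. The second fact allows us to repeat the classical argument of Castelnuovo and de Franchis.

\begin{lemma}\label{CdF}
Let $X$ be a connected smooth proper rigid space over $C$. Suppose that $\omega_1,\omega_2\in H^0(X,\Omega^1_X)$ are linearly independent and that $\omega_1\wedge\omega_2=0$. Then $H^1(X,\Z_\ell)$ has rank at least $4$.
\end{lemma}

\begin{proof}
We have $\omega_2=f\omega_1$ for a nonconstant meromorphic function $f$. By principalization of ideals on smooth rigid spaces in characteristic $0$ \cite{TemRes}, a sequence of blow-ups with smooth centers turns $f$ into a morphism to $\PP^1$. The geometric fibers of each blow-up are projective spaces, so by Lemma~\ref{Descent} this does not change $\pi_1(X)$. We may thus assume that $f$ is a morphism. Let $X\xrightarrow{g}Y\to\PP^1$ be its Stein factorization. Then $g_*\OO_X=\OO_Y$, and $Y$ is connected, normal and finite over $\PP^1$. So $Y$ is a smooth projective curve.

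The $\omega_i$ are closed, so $df\wedge\omega_1=0$. Hence both $\omega_i$ are sections of the saturation of $g^*\Omega^1_Y$ in $\Omega^1_X$. This saturation is $g^*\Omega^1_Y(D)$, where $D$ is the divisorial part of the zero locus of $dg$. In characteristic $0$, $D$ is supported on finitely many fibers of $g$. By the projection formula, $\omega_i=g^*\eta_i$ for meromorphic forms $\eta_i$ on $Y$. These are regular, since in characteristic $0$ the pullback of a form with a pole has a pole.

Thus $Y$ has genus at least $2$. As $g_*\OO_X=\OO_Y$, connected finite \'etale covers of $Y$ remain connected over $X$. So $H^1(Y,\Z_\ell)$ injects into $H^1(X,\Z_\ell)$.
\end{proof}

\begin{Theorem}\label{NoRigid}
There is no connected smooth proper rigid space $X$ over $C$ with $\pi_1(X)\cong\Gal(\overline{E}/E)$.
\end{Theorem}

\begin{proof}
Suppose that $X$ is such a space. A finite extension $E'/E$ corresponds to a connected finite \'etale cover $X'\to X$, which is again smooth and proper. By local class field theory,
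\[ \operatorname{rank}H^1(X',\Z_\ell)=1,\qquad\operatorname{rank}H^1(X',\Z_p)=[E':\Q_p]+1. \]
By local Tate duality, $H^2(\Gal(\overline{E}/E'),\Z_p)$ is dual to the finite group $\mu_{p^\infty}(E')$. So the cup product of any two classes in $H^1(X',\Z_p)$ is torsion. The images of these classes under $\HT$ span $H^0(X',\Omega^1)$, and hence the wedge product of any two global $1$-forms on $X'$ is zero. By Lemma~\ref{CdF},
\[ \dim H^0(X',\Omega^1)\leq1. \]

After replacing $E$ by a finite extension and $X$ by the corresponding cover, we may assume that this dimension takes its largest value at $X'=X$. Then $H^0(X',\Omega^1)=H^0(X,\Omega^1)$ for all $X'$. Now let $E'/E$ be the unramified cubic extension, and let $\delta$ generate the group of deck transformations of $X'\to X$. Since $\delta$ acts trivially on $H^0(X',\Omega^1)$, the map $\HT$ kills $(\delta-1)H^1(X',\Z_p)$. This group has rank
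\[ \operatorname{rank}H^1(X',\Z_p)-\operatorname{rank}H^1(X,\Z_p)=2[E:\Q_p]\geq2. \]
But $H^1(X',\Z_\ell)$ has rank $1$, which contradicts Prop.~\ref{KernelBound}.
\end{proof}

\end{document}
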